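\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\bF{\mathbf{F}}
\def\bg{\mathbf{g}}

\title{The Universal Threshold for Shotgun Identification on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a shotgun identification problem on a group $G$, an i.i.d.\ pattern with symbol distribution $p$ must be recovered from the multiset of its subpatterns of shape $K$. Raymond, Bland and McGoff asked whether these problems have a phase transition in general, and whether its critical constant is $2/H_2(p)$, where $H_2$ is the R\'enyi entropy. We find the exact range in which the transition can lie, over all groups and all read shapes. If $G$ is finite and $K$ lies in no coset of a proper subgroup, then with high probability the pattern is identifiable when $|K|\ge(4+\epsilon)\ln|G|/H_2(p)$ and non-identifiable when $|K|\le(1-\epsilon)\ln|G|/H_1(p)$, where $H_1$ is the Shannon entropy. Both constants are optimal for every $p$. Nothing is assumed about overlaps, and two reads may have at most one site in common. Corresponding bounds hold for every finite set of centers in every countable group, provided that the labels on the boundary are known.
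\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Shotgun problems ask when an object is determined by an unordered collection of its fragments. Raymond, Bland and McGoff \cite{RBM} posed such a problem on an arbitrary countable group $G$, finite or infinite. One fixes a \emph{center set} $C\subset G$ and a \emph{read shape} $K\subset G$, both finite and nonempty, and a finite alphabet $\cA$ with at least two letters. The \emph{read} of a pattern $w\in\cA^{CK}$ at $c\in C$ is the word $(w(cz))_{z\in K}$, and only the multiset of the $|C|$ reads is observed. A pattern $v\mapsto w(gv)$ with $gC=C$ is called a \emph{translate} of $w$, and it has the same reads as $w$. The pattern $w$ is \emph{identifiable} if its translates are the only patterns with these reads.

The labels of $w$ are drawn independently from a fixed positive probability vector $p$ on $\cA$, whose Shannon entropy and second order R\'enyi entropy are
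\[
H_1(p)=-\sum_{a}p_a\ln p_a,\qquad H_2(p)=-\ln\sum_a p_a^2 .
\]
We consider sequences $(G_n,C_n,K_n)$ with $|C_nK_n|\to\infty$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to one.

Put $\lambda_c=2/H_2(p)$. Under some regularity conditions, it is shown in \cite{RBM} that identifiability holds a.a.s.\ if the reads can be chained together by pairwise overlaps of at least $(1+\epsilon)\lambda_c\ln|CK|$ sites, and that it fails a.a.s.\ if $|K^{-1}K|\le(1-\epsilon)\lambda_c\ln|CK|$. These bounds have the same order only for highly structured shapes, such as cubes. If $K$ has no additive structure, then two reads share a bounded number of sites. In that case the first result does not apply at any size, and the second applies only when $|K|=O(\sqrt{\ln|CK|})$. The authors ask in \cite[Section 7]{RBM} whether there is a phase transition in general, and whether $\lambda_c$ is the critical value of $|K|/\ln|CK|$.

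We show that large overlaps are unnecessary. Apart from two simple obstructions, the transition always takes place when $|K|$ is of logarithmic size. The smallest constant that guarantees identification on every group and for every shape is $2\lambda_c$.

\subsection{Statement of main results}

The first obstruction is algebraic. If $K\subset Hx$ for a proper subgroup $H$ and $C=G$, then the labels on $Hx$ can be translated by an element of $H$, independently of all other labels, without changing the reads. We therefore assume that $K$ is \emph{spanning}, meaning that it lies in no coset of a proper subgroup. Equivalently, $KK^{-1}$ generates $G$.

The second obstruction comes from the edge of $C$, where a read may be disjoint from all the others (see Section \ref{ssect:ex}). Define the \emph{interior}
\[
I=\{v\in G: vK^{-1}\subset C\},
\]
which consists of the sites that lie in $|K|$ reads, and call $CK\setminus I$ the \emph{boundary}. Two patterns are \emph{twins} if they have the same multiset of reads and agree on the boundary. A pattern is \emph{identifiable given its boundary} if all of its twins are translates of it. When $G$ is finite and $C=G$, the boundary is empty and this is ordinary identifiability.

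\begin{thm}\label{thm:pos}
Let $G_n$ be countable groups, and let $C_n,K_n\subset G_n$ be finite, with $K_n$ spanning and $|C_nK_n|\to\infty$. Suppose that for some $\epsilon>0$ and all large $n$,
\begin{equation*}\tag{I}\label{cond:I}
|K_n|\ge(1+\epsilon)\frac{4}{H_2(p)}\ln|C_nK_n|.
\end{equation*}
Then a.a.s.\ the pattern is identifiable given its boundary.
\end{thm}

This is our main result. It is complemented by a counting bound, in which $I_n$ denotes the interior for $(C_n,K_n)$.

\begin{thm}\label{thm:neg}
Suppose that $|I_n|\to\infty$ and that for some $\epsilon>0$ and all large $n$,
\begin{equation*}\tag{N}\label{cond:N}
|K_n|\le(1-\epsilon)\frac{1}{H_1(p)}\ln|I_n|.
\end{equation*}
Then a.a.s.\ the pattern is not identifiable, even given its boundary.
\end{thm}

Neither constant can be improved, for any symbol distribution.

\begin{thm}\label{thm:sharp}
Fix $p$ and $\epsilon\in(0,1)$. Each of the following holds for some sequence of finite abelian groups $G_n$, with $|G_n|\to\infty$, $C_n=G_n$ and $K_n$ spanning.
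\begin{enumerate}[label=\textup{(\roman*)}]
\item $|K_n|\sim(1-\epsilon)\frac{4}{H_2(p)}\ln|G_n|$, and non-identifiability holds a.a.s.
\item $|K_n|\sim(1+\epsilon)\frac{1}{H_1(p)}\ln|G_n|$, and identifiability holds a.a.s.
\end{enumerate}
\end{thm}

\begin{rmk}
On finite groups, the answer to the question of \cite{RBM} is thus as follows. There is always a transition at the scale $|K|\asymp\ln|G|$, but no single critical constant serves for all groups and shapes. The smallest interval of ratios $|K|/\ln|G|$ that contains every transition is
\[
\Bigl[\frac1{H_1(p)},\ \frac4{H_2(p)}\Bigr].
\]
We do not claim that every individual family has a sharp threshold within this interval.
\end{rmk}

\subsection{Examples}\label{ssect:ex}

\subsubsection{Cyclic groups and the hypercube}
In a cyclic group of prime order $n$, every set with at least two elements is spanning. Hence a uniformly random circular string of length $n$ over $q$ letters is a.a.s.\ determined, up to rotation, by its reads through \emph{any} prescribed mask with at least $(4+\epsilon)\log_q n$ positions. The mask may be a Sidon set, in which case two reads share at most one site.

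In $G=\Z_2^n$, let $K$ consist of $0$ and the standard basis vectors, so that a read is a ball of radius one with its directions recorded. Theorem \ref{thm:pos} shows that a uniformly random labeling with $17$ letters is identifiable a.a.s.

\subsubsection{Arbitrary read shapes in $\Z^d$}
If $C_n=[0,n)^d$ and $K_n\subset[0,n/2]^d$, then $\ln|C_nK_n|$ and $\ln|I_n|$ are both asymptotic to $d\ln n$. Theorems \ref{thm:pos} and \ref{thm:neg} therefore give the following.

\begin{cor}
Let $C_n=[0,n)^d$, and let $K_n\subset[0,n/2]^d$ be any spanning subset of $\Z^d$. Given its boundary, the pattern is a.a.s.\ identifiable if $|K_n|\ge(1+\epsilon)4d\ln n/H_2(p)$, and a.a.s.\ non-identifiable if $|K_n|\le(1-\epsilon)d\ln n/H_1(p)$.
\end{cor}

Some information about the boundary is needed here. If $K_n$ is an antichain for the coordinatewise order, then the reads at the least and the greatest element of $C_n$ meet no other read. They can be exchanged, however large $K_n$ is.

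\subsection{Related work}

For intervals in $\Z$ the threshold is $\lambda_c$ \cite{AMRW,DFS,MBT}. Mossel and Ross \cite{MR} introduced the problem for labeled graphs, including cubic reads in $\Z^d$. For cubes with $d\ge2$ and uniform labels, Ding and Liu \cite{DL} found the threshold $1/\ln|\cA|$, which already shows that $\lambda_c$ is not always the critical value. Their result was refined by Narayanan and Yap \cite{NY} and by Demidovich, Panichkin and Zhukovskii \cite{DPZ}. Gaudio, Guan and Jin \cite{GGJ} recently proved the Shannon entropy lower bound for cubes with non-uniform labels. Theorem \ref{thm:neg} is a direct extension of the counting arguments in \cite{DPZ,GGJ}. The two halves of Theorem \ref{thm:sharp} adapt, respectively, the interleaved repeats of \cite{AMRW,DFS} and the percolation of unique sub-boxes in \cite{DL}.

Reconstruction without large pairwise overlaps has been achieved in particular geometries. Examples include the gapped probes designed by Frieze, Preparata and Upfal \cite{FPU}, random jigsaw puzzles \cite{BBN,Mar}, and unoriented balls in the hypercube \cite{PRS}. As far as we know, no earlier result applies to arbitrary read shapes. Theorem \ref{thm:pos} does not contain the positive result of \cite{RBM}, which for heavily overlapping reads gives the smaller constant $\lambda_c$ and needs no boundary labels.

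Our combinatorial tools draw on several standard ideas: atoms in vertex-transitive graphs \cite{Ham}, the expansion of minimal dense subgraphs \cite{KSz}, and the enumeration of cuts by random contraction and by tree packing \cite{KSt,Kar}.

\subsection{Overview}

A union bound over all rearrangements of the reads cannot prove Theorem \ref{thm:pos}. When $C=G$ there are $|G|!$ rearrangements, whereas the pattern contains only $O(|G|)$ random bits. Our main tool, Proposition \ref{prop:key}, avoids this difficulty by exposing the labels in two rounds. A random half of the labels limits the number of plausible rearrangements, and the other half rules them out. It then remains to show that a nontrivial rearrangement contains a configuration from a list short enough for a union bound.

Section \ref{sect:back} fixes notation, and Section \ref{sect:prob} contains the probabilistic estimates. Theorems \ref{thm:pos}, \ref{thm:neg} and \ref{thm:sharp} are proved in Sections \ref{sect:pos}, \ref{sect:neg} and \ref{sect:ex}. Section \ref{sect:conc} lists open problems.

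\section{Background and notation}\label{sect:back}

We write $e$ for the identity of $G$ and $x_+=\max(x,0)$. Put
\[
\Lambda=CK,\qquad N=|\Lambda|,\qquad \beta=\Bigl(\sum_a p_a^2\Bigr)^{1/2},\qquad \ell=\frac{2\ln N}{H_2(p)} .
\]
Then $\beta^\ell=1/N$, and \eqref{cond:I} says that $|K|\ge2(1+\epsilon)\ell$. By monotonicity of norms,
\begin{equation}\label{eq:beta}
p_a\le\beta\quad(a\in\cA),\qquad \sum_a p_a^h\le\beta^h\quad(h\ge2).
\end{equation}
We use Hoeffding's inequality, and also the Chernoff bound in the following form: a sum of independent $[0,1]$-valued variables whose mean is at most $\mu$ is at least $x$ with probability at most $\exp(2\mu-x)$.

\subsection{Displacements}

Let $w$ and $w'$ be twins. There is a permutation $\phi$ of $C$ such that $w'(cz)=w(\phi(c)z)$ for all $c\in C$ and $z\in K$. Extend $\phi$ to $G$ by the identity, and extend both patterns to $G$ by one fixed letter. If $c\notin C$, then $cK$ does not meet $I$, so the same identity holds for $c$. We call $g(c)=\phi(c)c^{-1}$ a \emph{displacement} for the pair $(w,w')$. It satisfies $g=e$ outside $C$ and
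\begin{equation}\label{eq:disp}
w'(v)=w(g(c)v)\qquad(c\in G,\ v\in cK).
\end{equation}
If $g$ is constant, then $w'$ is a translate of $w$, and $w'=w$ unless $C=G$.

\subsection{Systems of repeats}

When two reads with different displacements share a site, \eqref{eq:disp} forces two labels of $w$ to be equal. The next definition records a collection of such coincidences.

\begin{defn}
A \emph{system} is a sequence $\bF=(F_1,\dots,F_m)$ of finite nonempty subsets of $G$, called \emph{patches}, such that each site of $V=\bigcup_iF_i$ lies in $F_i$ for at least two indices $i$. Its \emph{weight} is $\sum_i|F_i|$.

A \emph{placement} of $\bF$ is a tuple $\bg=(g_1,\dots,g_m)\in G^m$ whose \emph{image} $Y=\bigcup_ig_iF_i$ lies in $\Lambda$, and for which $g_i\ne g_j$ whenever $i\neq j$ and $F_i\cap F_j\ne\varnothing$. It is an \emph{occurrence} of $\bF$ in $w$ if
\[
w(g_iv)=w(g_jv)\qquad\text{for all } i,j \text{ and all } v\in F_i\cap F_j .
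\]
\end{defn}

The letters $V$ and $Y$ always have this meaning. An occurrence of $(F,F)$ is a repeat in the sense of \cite{RBM}. Replacing $\bF$ by $(hF_1,\dots,hF_m)$ does not change the images of its occurrences, so in union bounds we may count systems up to translation.

\section{Probabilistic framework and systems of repeats}\label{sect:prob}

\subsection{A first moment bound}

Our first estimate is effective for systems of small weight.

\begin{lemma}\label{lem:first}
Let $\bF$ be a system of weight $T$ with $m$ patches, each of size at least $b>\ell$. The probability that $\bF$ has an occurrence with $|Y|\ge y$ is at most $T^{2m}\beta^{(1-\ell/b)y}$. In particular, $\bF$ occurs with probability at most $T^{2m}\beta^{b-\ell}$.
\end{lemma}

\begin{proof}
For a fixed placement, the required equalities divide $Y$ into classes of size at least two, on each of which $w$ must be constant. By \eqref{eq:beta}, this has probability at most $\beta^{|Y|}$.

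Join $i$ and $j$ if $g_iF_i$ meets $g_jF_j$, and suppose that this graph has $r$ components. Then $|Y|\ge rb$, so $\beta^{|Y|}\le N^{-r}\beta^{(1-\ell/b)y}$ when $|Y|\geq y$. Choose a rooted spanning tree in each component. For each index $i$ that is not a root, record its parent $j$ and sites $v\in F_i$, $v'\in F_j$ with $g_iv=g_jv'$. There are at most $T^{2m}$ possible records. A record with $r$ roots comes from at most $N^r$ placements, since each root has at most $N$ positions. Summing proves the first claim, and the second follows because $|Y|\ge b$.
\end{proof}

\subsection{Exposing the labels in two rounds}

The factor $T^{2m}$ is too large when $T$ is a power of $N$. The next result removes it for occurrences whose image is at least as large as $V$.

\begin{prop}\label{prop:key}
Let $\gamma\in(0,1]$, and let $N$ be large in terms of $p$ and $\gamma$. Let $\cF$ be a countable collection of pairs $(\bF,y)$, where $\bF=(F_1,\dots,F_m)$ is a system with $|F_i|\ge2(1+\gamma)\ell$ for all $i$, and $y\ge m(\ln\ell)^{3/2}$. The probability that, for some $(\bF,y)\in\cF$, the system $\bF$ has an occurrence with $|Y|\ge\max(|V|,y)$ is at most
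\[
\frac{16}{\gamma}\Bigl(\frac1N+\sum_{(\bF,y)\in\cF}\beta^{\gamma y/32}\Bigr).
\]
\end{prop}

Put $t=\lceil2(1+\gamma)\ell\rceil$, and let $U$ be a uniformly random subset of $\Lambda$, independent of $w$. We first isolate the property of $w|_U$ that we need.

A \emph{test} consists of a set $E\subset G$ of $t$ sites and a family of disjoint nonempty \emph{blocks} $B\subset E$, some of which are \emph{marked} with a letter. Let $E^*$ be the union of the blocks. For $g\in G$ with $gE\subset\Lambda$, the \emph{score} $\psi(g)$ is a product of one factor for each block $B$. The factor is $1$ if $gB\cap U$ is empty, and it is $0$ if $w$ is not constant on $gB\cap U$. Otherwise $w$ takes a single value $a$ on $gB\cap U$, and the factor is
\[
\begin{cases}
1,& B\text{ is marked with }a,\\
0,& B\text{ is marked with another letter},\\
p_a/\beta,& B\text{ is unmarked}.
\end{cases}
\]
The \emph{normalized score} is $\omega(g)=\psi(g)\,\beta^{(\ell-r)_+}$, where $r=|gE^*\cap U|$.

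\begin{lemma}\label{lem:test}
For large $N$, with probability at least $1-1/N$ every test satisfies
\begin{equation}\label{eq:good}
\sum_{g:\,gE\subset\Lambda}\omega(g)\le t^5 .
\end{equation}
\end{lemma}

\begin{proof}
Condition on $U$ and fix a test. By \eqref{eq:beta} we have $0\le\omega\le1$. Suppose that $|gB\cap U|=j\ge1$. The factor of $B$ has mean $p_a^j\le\beta^j$ if $B$ is marked with $a$, and mean $\beta^{-1}\sum_ap_a^{j+1}\le\beta^j$ if $B$ is unmarked. The factors are independent, so
\[
\E[\omega(g)\mid U]\le\beta^{r+(\ell-r)_+}\le 1/N .
\]
The sum in \eqref{eq:good} has at most $N$ terms, so its mean is at most $1$.

For each $g$ there are fewer than $t^2$ other elements $g'$ with $gE\cap g'E\neq\varnothing$. Hence the terms can be divided into $t^2$ classes of independent variables. Each class has sum at least $t^3$ with probability at most $\exp(2-t^3)$.

The sum does not change when the test is translated, and it is empty unless a translate of $E$ lies in $\Lambda$. We therefore need to consider at most $N^t(t+1)^t(|\cA|+1)^t=\exp(O(t^2))$ tests, and a union bound completes the proof.
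\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $(\bF,y)\in\cF$. Choose sets $E_i\subset F_i$ of size $t$, and put $E_i^*=E_i\cap(F_1\cup\dots\cup F_{i-1})$. The sets $E_i\setminus E_i^*$ are disjoint, so
\begin{equation}\label{eq:fresh}
\sum_i\bigl(t-|E_i^*|\bigr)\le|V| .
\end{equation}
For a placement $\bg$, let
\[
r_i=|g_iE_i^*\cap U|,\qquad Z(\bg)=|Y\setminus U|-\sum_i(\ell-r_i)_+ .
\]

\emph{Step 1: if $|Y|\ge\max(|V|,y)$, then $Z(\bg)\ge\gamma y/16$ with probability at least $\gamma/16$ over the choice of $U$.}
Let $R_i=|g_iE_i\cap U|$. If $R_i\ge\ell$, then $(\ell-r_i)_+\le\ell(1-r_i/R_i)$, and the conditional mean of $r_i/R_i$ given $R_i$ is $|E_i^*|/t$. Also $\ell\,\P(R_i<\ell)\le1$ by Hoeffding's inequality. Thus
\[
\E(\ell-r_i)_+\le\frac{\ell}{t}\bigl(t-|E_i^*|\bigr)+1 ,
\]
and \eqref{eq:fresh} gives
\[
\E Z(\bg)\ge\frac{|Y|}2-\frac{|V|}{2(1+\gamma)}-m\ge\frac\gamma4|Y|-m\ge\frac\gamma8|Y| .
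\]
The claim follows because $Z(\bg)\le|Y|$.

\emph{Step 2: the conditional probability of an occurrence.}
Let $\Gamma_i$ be the bipartite graph with left vertex set $\bigcup_{j\le i}F_j$ and right vertex set $\bigcup_{j\le i}g_jF_j$, in which $v$ is joined to $g_jv$ whenever $j\le i$ and $v\in F_j$. Then $\bg$ is an occurrence exactly when $w$ is constant on the right vertices of each component of $\Gamma_m$. Call a component \emph{anchored} if it has a right vertex in $U$.

Define a test on $E_i$ whose blocks are the nonempty intersections of $E_i$ with the left sides of the components of $\Gamma_{i-1}$. The union of these blocks is $E_i^*$. If a block comes from an anchored component, mark it with the label of the first right vertex of that component in $U$, for some fixed order on $\Lambda$. This test depends only on $g_1,\dots,g_{i-1}$, $U$ and $w|_U$. Let $\psi_i$ and $\omega_i$ be its scores. We claim that
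\begin{equation}\label{eq:cond}
\P\bigl(\bg\text{ is an occurrence}\bigm| U,w|_U\bigr)\le\beta^{|Y\setminus U|}\prod_i\psi_i(g_i)=\beta^{Z(\bg)}\prod_i\omega_i(g_i).
\end{equation}

We may assume that the left side is positive. Then in each anchored component $\Delta$ of $\Gamma_m$, the right vertices in $U$ carry a common letter $a(\Delta)$. All marked blocks therefore have factor $1$. The product $\prod_i\psi_i(g_i)$ has one factor $p_{a(\Delta)}/\beta$ for each pair $(i,B)$ in which $B$ is an unmarked block of the $i$th test with $g_iB\cap U\ne\varnothing$; here $\Delta$ is the component of $\Gamma_m$ containing $B$.

Consider a component $\Delta$ of $\Gamma_m$ with $h$ right vertices outside $U$. Suppose first that $\Delta$ is not anchored. Then it has no such pairs, and $h\ge2$ because each left vertex has two distinct neighbors. So $w$ is constant on its right vertices with probability at most $\beta^h$.

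Suppose next that $\Delta$ is anchored. The probability is now $\beta^h(p_{a(\Delta)}/\beta)^h$, so it suffices to show that $\Delta$ has at most $h$ pairs $(i,B)$. Each pair corresponds to an unanchored component of $\Gamma_{i-1}$ that lies in an anchored component of $\Gamma_i$. Distinct pairs give disjoint components, since a vertex that has entered an anchored component remains in one. Each of these components has a right vertex, which is outside $U$. So there are at most $h$ pairs. Multiplying over all $\Delta$ proves \eqref{eq:cond}.

\emph{Step 3: summation.}
Suppose that $(U,w|_U)$ satisfies \eqref{eq:good} for every test. Summing over $g_m,g_{m-1},\dots,g_1$ in turn gives $\sum_{\bg}\prod_i\omega_i(g_i)\le t^{5m}$. By \eqref{eq:cond}, the conditional probability that $\bF$ has an occurrence with $Z(\bg)\ge\gamma y/16$ is at most
\[
t^{5m}\beta^{\gamma y/16}\le\beta^{\gamma y/32},
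\]
where we used $y\ge m(\ln\ell)^{3/2}$. By Lemma \ref{lem:test}, the probability that some member of $\cF$ has such an occurrence is at most $1/N+\sum_{\cF}\beta^{\gamma y/32}$. On the other hand, for each $w$ in the event of the proposition, Step 1 shows that such an occurrence exists with probability at least $\gamma/16$ over $U$. Comparing the two bounds completes the proof.
\end{proof}

\section{Identifiability results}\label{sect:pos}

We prove Theorem \ref{thm:pos} by showing that displacements are constant on the cosets of larger and larger subgroups. Throughout this section $K$ is spanning, $|K|\ge2(1+\epsilon)\ell$ with $\epsilon\le1$, and $N$ is large in terms of $p$ and $\epsilon$. Implied constants depend only on $p$ and $\epsilon$.

\subsection{Combinatorial results for identifiability}

Fix a proper subgroup $H$ of $G$ such that $C$ contains a left coset of $H$. The elements of $X=G/H$ are called \emph{units}. The \emph{footprint} of a unit $x=cH$ is $xK=cHK$, and for $P\subset X$ we write $PK=\bigcup_{x\in P}xK$. Each footprint has $k=|HK|$ sites, and each site lies in $d=k/|H|$ footprints. We have $|K|\le k\le N$, and $d\ge2$ because $K$ is spanning. Set
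\[
\gamma=\frac\epsilon2,\quad \delta=\frac{\epsilon}{20},\quad b=(1-4\delta)k,\quad D=\lceil\ln^4k\rceil,\quad M=D^4,\quad s=D^9 .
\]
Then $b\ge2(1+\gamma)\ell$, $b\ge 4k/5$ and $\ln N=O(k)$. Every fixed power of $D$ is $o(k)$.

We make $X$ into a multigraph by joining distinct units $x,x'$ with $|xK\cap x'K|$ edges. This graph is connected, its degrees are less than $k^2$, and $G$ acts transitively on it. For $P\subset S\subset X$, let
\[
\partial_SP=PK\cap(S\setminus P)K,\qquad \partial P=\partial_XP,\qquad P^\circ=PK\setminus\partial P .
\]
Each site of $P^\circ$ lies in $d$ footprints from $P$, so
\begin{equation}\label{eq:int}
|P^\circ|\le k|P|/d=|H||P| .
\end{equation}
A \emph{cut} of $S$ is a partition into two nonempty sets $P$ and $S\setminus P$, at least one of them finite. Its \emph{size} is $|\partial_SP|$. The \emph{system of a partition} $P_1,\dots,P_m$ of a connected set $S$, with $m\geq2$, is $(\partial_SP_1,\dots,\partial_SP_m)$, and the \emph{weight} of the partition is the weight of this system.

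\begin{lemma}\label{lem:atom}
\textup{(a)} Every cut of $X$ has size at least $k$.

\textup{(b)} If some cut of $X$ with at least $s$ units on each side has size less than $Mk$, then there is a set $Q\subset X$ with $s\le|Q|\le k^{3s}$ and $|\partial Q|<Mk$.
\end{lemma}

\begin{proof}
Let $j=1$ for (a) and $j=s$ for (b). Among finite sets $Q$ with $|Q|\ge j$ and $|X\setminus Q|\ge j$, choose one that minimizes $|\partial Q|$ and, subject to this, minimizes $|Q|$. Then $|Q|\le|X|/2$. We claim that for $h\in G$,
\begin{equation}\label{eq:atom}
|Q\cap hQ|\ge j\quad\Longrightarrow\quad hQ=Q .
\end{equation}
Indeed, if $|Q\cap hQ|\ge j$, then $Q\cap hQ$ and $Q\cup hQ$ both compete in the minimization. The inequality
\[
|\partial(Q\cap hQ)|+|\partial(Q\cup hQ)|\le|\partial Q|+|\partial(hQ)|,
\]
which holds site by site, gives $|\partial(Q\cap hQ)|\le|\partial Q|$. Hence $Q\cap hQ=Q$.

(a) Translate $Q$ so that it contains the unit $H$. By \eqref{eq:atom}, we have $cH\in Q$ if and only if $cQ=Q$. So the union of the cosets in $Q$ is a proper subgroup $H^*\supset H$. A site $v\in Q^\circ$ would satisfy $vK^{-1}\subset H^*$, that is, $K\subset H^*v$. This is impossible, so $|\partial Q|=|QK|\ge k$.

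(b) Call a unit \emph{deep} if the ball of radius $s$ around it lies in $Q$. Let $x$ be deep, and let $hx$ be a neighbor of $x$. Both $Q$ and $hQ$ contain the ball of radius $s-1$ around $x$, which has at least $s$ units. Thus $hQ=Q$, and $hx$ is deep. Since $X$ is connected and $Q\ne X$, no unit is deep. Every unit of $Q$ is therefore within distance $s$ of one of the at most $d|\partial Q|$ units whose footprints meet $\partial Q$. It follows that $|Q|\le dMk\cdot k^{2s}\le k^{3s}$.
\end{proof}

\begin{defn}
A set $S\subset X$ with $|S|\ge2$ is a \emph{frame} if
\begin{enumerate}[label=(F\arabic*)]
\item every site lies in the footprints of at most $D$ units of $S$,
\item every cut of $S$ has size at least $b$, and
\item every cut of $S$ with at least $s$ units on each side has size at least $Mk$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:cases}
At least one of the following holds.
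\begin{enumerate}[label=\textup{(\Alph*)}]
\item We have $d\le D$, and there is a set $S\subset X$ with $2\le|S|\le k^{3s}$, all of whose cuts have size at least $b/2$.
\item The set $X$ is a frame.
\item There is a frame $S$ with $|S|\le N$ such that every partition $P_1,\dots,P_m$ of $S$ satisfies
\begin{equation}\label{eq:excess}
\sum_i|P_iK|-|SK|\ge(1-2\delta)k(m-1).
\end{equation}
\item Every $Q\subset X$ with $|Q|\le N$ satisfies $|QK|\ge2|H||Q|\ln^2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation twice. Let $f$ be a function with $f(1)=k$, and let $S$ be minimal under inclusion subject to $|S|\ge2$ and $|SK|\le f(|S|)$. Then $|PK|\ge f(|P|)$ for all nonempty $P\subsetneq S$. So every partition of $S$ into at least two parts satisfies
\begin{equation}\label{eq:min}
\sum_i|P_iK|-|SK|\ge\sum_if(|P_i|)-f(|S|).
\end{equation}
For two parts, the left side is the size of the cut.

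Suppose that $d\le D$. Then $X$ satisfies (F1), and it satisfies (F2) by Lemma \ref{lem:atom}(a). If (B) fails, take $Q$ from Lemma \ref{lem:atom}(b). By \eqref{eq:int},
\[
|QK|\le k|Q|/2+Mk\le(\tfrac12+\delta)k|Q| .
\]
So $Q$ contains a minimal set $S$ for $f(x)=k\bigl((\frac12+\delta)x+\frac12-\delta\bigr)$. By \eqref{eq:min}, the cuts of $S$ have size at least $(\frac12-\delta)k\ge b/2$, and (A) holds.

Now suppose that $d>D$ and that a set $Q$ violates (D). Put $\lambda=\ln^3k$. Select each unit of $Q$ independently with probability $\lambda/d$. Then discard each selected unit that has a site lying in at least $D$ other selected footprints. A selected unit is discarded with probability at most $k\exp(2\lambda-D)\le1/2$. Hence there is a set $S_0\subset Q$ that satisfies (F1) and has $|S_0|\ge\lambda|Q|/(2d)$. For this set,
\[
|S_0K|\le|QK|<\frac{2k|Q|\ln^2k}{d}\le\frac{4k|S_0|}{\ln k}\le\delta k|S_0| .
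\]
In particular $|S_0|\geq2$, and $S_0$ contains a minimal set $S$ for $f(x)=k(1-2\delta+\delta x+\delta\sqrt x)$. The right side of \eqref{eq:min} is now
\[
(1-2\delta)k(m-1)+\delta k\Bigl(\sum_i\sqrt{|P_i|}-\sqrt{|S|}\Bigr).
\]
This gives \eqref{eq:excess} and (F2). It also gives (F3), because $\sqrt x+\sqrt{x'}-\sqrt{x+x'}\ge\sqrt x/2$ for $x\le x'$, and $\delta\sqrt s/2\ge M$. Thus (C) holds.
\end{proof}

\subsection{Counting partitions}

An edge is \emph{crossing} for a partition if its ends lie in different parts. If $S$ satisfies (F1), then a partition of $S$ of weight $T$ has at most $D^2T$ crossing edges. A cut of size $\kappa$ has at least $\kappa$ crossing edges.

\begin{lemma}\label{lem:count}
\textup{(a)} Consider a multigraph with at most $\nu$ vertices in which every cut has at least $\kappa\ge6$ crossing edges. At most $\kappa\nu^{6\Xi/\kappa}$ partitions of its vertices have at most $\Xi$ crossing edges.

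\textup{(b)} Let $u$ be a positive integer, and designate at most $k^2u$ units as roots. There are at most $k^{5u}$ ways to choose a set of at most $u$ units, each of whose components contains a root, together with a partition of this set into connected parts.
\end{lemma}

\begin{proof}
(a) By the theorem of Nash-Williams and Tutte \cite{NW,Tut}, a finite $2j$-edge-connected multigraph has $j$ edge-disjoint spanning trees. Fix $\lfloor\kappa/2\rfloor$ such trees. For each partition in question, one of the trees has at most $r=\lfloor3\Xi/\kappa\rfloor$ crossing edges. The partition is determined by that tree, by its crossing edges, and by a grouping of the subtrees that remain when these edges are deleted. The three choices can be made in at most $\kappa$, $\nu^r$ and $\nu^r$ ways.

(b) Explore the set by asking whether each root belongs to it, and then asking the same of each neighbor of each member found. There are at most $2k^2u$ questions and at most $u$ positive answers, so there are at most $(6k^2)^u$ sets. The partition is determined by a rooted spanning forest, for which there are at most $k^{2u}$ choices.
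\end{proof}

A \emph{hole} of a partition of $S$ is a component of $S\setminus P$ with fewer than $s$ units, where $P$ is one of the parts. The next lemma shows that partitions without holes are few. The set $\Omega$ allows us to treat infinite frames.

\begin{lemma}\label{lem:part}
Let $S$ be a frame. Let $\Omega\subset S$ be empty or have at least $s$ units, and suppose that $|S\setminus\Omega|\le2N$. For the purpose of connectivity, regard all units of $\Omega$ as adjacent. Call a partition of $S$ admissible if it has at least two parts, its parts are connected, one of them contains $\Omega$, and it has no hole. Then there are at most $\exp(O(T/D^2))$ admissible partitions of weight $T$.
\end{lemma}

\begin{proof}
By (F2) we may assume that $T\ge k$. Put $\Xi=D^2T$. Call a set of units \emph{large} if it has at least $s$ elements, and \emph{small} otherwise.

We first count the partitions $\cQ$ of $S$ into large connected parts that have $\Omega$ within one part and have at most $\Xi$ crossing edges. Consider the following random process, which does not depend on $\cQ$. Initially $\Omega$, if it is nonempty, is a cluster, and each other unit is a cluster by itself. While there is a small cluster, take the first one in some fixed order, choose a uniformly random edge of $S$ leaving it, and merge the two clusters at the ends of this edge.

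Fix $\cQ$, and suppose that no crossing edge has been chosen so far. The current small cluster is a proper subset of a connected part of $\cQ$, so some edge leaving it is not crossing. The number of edges leaving it lies between $b$ and $k^3$. Suppose that $f$ of them are crossing, and that these form a fraction $\theta$. Then $1-\theta\ge k^{-3}$. Considering $\theta\le1/2$ and $\theta>1/2$ separately, we see that the next edge is not crossing with probability
\[
1-\theta\ge k^{-6\theta}\ge k^{-8f/k}.
\]
A unit belongs to the chosen small cluster at most $s$ times, so the values of $f$ sum to at most $2s\Xi$ along any run. Hence the final clusters refine $\cQ$ with probability at least $k^{-16s\Xi/k}$.

The final clusters are large. By (F3), contracting them gives a multigraph in which every cut has at least $Mk$ crossing edges. By Lemma \ref{lem:count}(a), any one outcome of the process refines at most $Mk(2N+1)^{6\Xi/(Mk)}$ of the partitions $\cQ$. The number of these partitions is therefore at most
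\[
k^{16s\Xi/k}\cdot Mk\,(2N+1)^{6\Xi/(Mk)}=\exp(O(T/D^2)).
\]

Now let $\cP$ be admissible of weight $T$. It has at most $T/b$ parts, so the union $\Sigma$ of its small parts has at most $u=\lceil2sT/k\rceil$ units. Since there are no holes, each small component of $\Sigma$ is adjacent to at least two large parts; merge it into one of them. Let $\cQ$ consist of the enlarged large parts and the large components of $\Sigma$. Then $\cQ$ is among the partitions just counted. Unless $\Sigma=S$, every component of $\Sigma$ contains an end of a crossing edge of $\cQ$.

Take these ends, together with one fixed unit of $S$, as roots. By Lemma \ref{lem:count}(b), once $\cQ$ is given there are at most $k^{5u}=\exp(O(T/D^2))$ possibilities for the small parts of $\cP$. The large parts are then recovered by removing $\Sigma$ from the parts of $\cQ$.
\end{proof}

\subsection{Enlarging the subgroup}

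\begin{prop}\label{prop:step}
There are a subgroup $H'\supsetneq H$ and a set $\cB_H\subset\cA^\Lambda$ of probability $O\bigl(1/N+\exp(-\sqrt k)\bigr)$ with the following property. If $w,w'\notin\cB_H$ are twins, then every displacement for $(w,w')$ that is constant on the left cosets of $H$ is constant on the left cosets of $H'$.
\end{prop}

\begin{proof}
Such a displacement $g$ is a function on $X$, and $\phi$ permutes $X$ by $x\mapsto g(x)x$. It suffices to find a fixed set $S\subset X$, with $|S|\geq2$, such that $g$ is constant on every translate $hS$. Indeed, if $c_1H$ and $c_2H$ are distinct units of $S$, then $g(c)=g(cc_1^{-1}c_2)$ for all $c\in G$, and we may take $H'=\langle H,c_1^{-1}c_2\rangle$. The events that we put into $\cB_H$ do not change when $S$ is translated, so we need only treat $S$ itself.

\medskip
\emph{Pieces.}
The \emph{pieces} of $S$ are the components of the level sets of $g|_S$. Denote them by $P_i$ and their displacements by $g_i$. Adjacent pieces have different displacements. Call a unit or a piece \emph{moved} if its displacement is not $e$. If $P_i$ is moved, then $P_iK$ and $g_iP_iK$ lie in $\Lambda$. If not, then $\partial_SP_i$ is covered by the footprints of moved units, so it lies in $\Lambda$. Thus \eqref{eq:disp} has two consequences when $S$ is connected.
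\begin{enumerate}[label=(\roman*)]
\item If $g$ is not constant on $S$, then $(g_i)$ is an occurrence in $w$ of the system of the partition into pieces.
\item Let $W\subsetneq S$ be a finite set that is a union of pieces $P_1,\dots,P_j$. Suppose that all units of $S\setminus W$ adjacent to $W$ have the same displacement $g_0$. Then $(g_1,\dots,g_j,g_0)$ is an occurrence in $w$ of
\begin{equation}\label{eq:local}
(\partial_SP_1,\dots,\partial_SP_j,\partial_SW).
\end{equation}
\end{enumerate}

When $S=X$ there is also a conservation law. Let $R$ be the set of moved units, so that $|R|\le N$. The moved pieces $P_i$ partition $R$, and so do the sets $g_iP_i=\phi(P_i)$. Therefore, with $i$ ranging over the moved pieces,
\begin{equation}\label{eq:balance}
\Bigl|\bigcup_i\partial P_i\Bigr|=|RK|-\sum_i|P_i^\circ|=\Bigl|\bigcup_ig_i\,\partial P_i\Bigr| .
\end{equation}
We now go through the alternatives of Lemma \ref{lem:cases}.

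\medskip
\emph{Case \textup{(A)}.}
Suppose that $g$ is not constant on $S$, and let $T$ be the weight of the partition into pieces. Then $b\le T\le k^{3s+1}$, and there are at most $3T/k$ pieces. The sets $g_iP_i$ are disjoint and $d\le D$, so the occurrence in (i) has $|Y|\ge T/D$.

Let $\cB_H$ be the event that the system of some partition of $S$, of some weight $T$, has an occurrence with $|Y|\geq T/D$. By Lemmas \ref{lem:count}(a) and \ref{lem:first}, its probability is at most
\[
\sum_{b\le T\le k^{3s+1}}k\,|S|^{15D^2T/k}\;T^{6T/k}\;\beta^{\gamma T/(2D)}\le\exp(-\sqrt k),
\]
since the factors other than the last are $\exp(o(T/D))$.

\medskip
\emph{Small systems.}
In Cases (B) and (C) we have a frame $S$, and we first exclude two kinds of systems. The first kind consists of the systems \eqref{eq:local}, where $W\subsetneq S$ is connected, $|W|<s$, and the $P_i$ partition $W$ into connected parts. The second kind consists of the systems $(\partial_WP_1,\dots,\partial_WP_j)$ whose patches all have size at least $b$, where $W\subset X$ is connected, $|W|<s^2$, and the $P_i$ partition $W$ into connected parts.

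Either $S=X$ or $|S|\le N$. So by Lemma \ref{lem:count}(b), there are at most $2Nk^{5s^2}$ of these systems up to translation. By Lemma \ref{lem:first}, the probability that one of them occurs is at most
\[
Nk^{O(s^2)}\beta^{b-\ell}=k^{O(s^2)}\beta^{b-2\ell}\le\exp(-\sqrt k).
\]
We put this event into $\cB_H$. A hole is a union of pieces surrounded by one piece, so by (ii) the partition of $S$ into pieces now has no hole.

\medskip
\emph{Case \textup{(B)}.}
Take $S=X$. Let $\Omega$ be the set of units not contained in $C$ if there are at least $s$ of them, and let $\Omega=\varnothing$ otherwise. Then $|X\setminus\Omega|\le2N$ and $g=e$ on $\Omega$. We form the pieces with the units of $\Omega$ regarded as adjacent, which affects none of the statements above.

If $g$ is not constant, then the pieces form an admissible partition of some weight $T\ge k$. The patches of the unmoved pieces are covered by those of the moved pieces. So by \eqref{eq:balance} and (F1), the occurrence in (i) satisfies $|Y|\ge|V|\ge T/D$.

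Apply Proposition \ref{prop:key} to the systems of all admissible partitions, with $y=\delta T/D$ for weight $T$. Its hypotheses hold because there are at most $T/b$ patches, each of size at least $b$. By Lemma \ref{lem:part}, the resulting event has probability at most
\begin{equation}\label{eq:sum}
\frac{16}\gamma\Bigl(\frac1N+\sum_{T\ge k}\exp(O(T/D^2))\,\beta^{\gamma\delta T/(32D)}\Bigr)=O\Bigl(\frac1N+\exp(-\sqrt k)\Bigr).
\end{equation}
Adding this event to $\cB_H$ completes the case.

\medskip
\emph{Case \textup{(C)}.}
Here \eqref{eq:balance} is not available. We will obtain $|Y|\ge|V|$ by exchanging the roles of $w$ and $w'$ if necessary. Suppose that $g$ is not constant on $S$. The pieces $P_1,\dots,P_m$ then form an admissible partition, with $\Omega=\varnothing$, of some weight $T\geq k$. Put
\[
A_i=\begin{cases}\partial_SP_i,&|P_i|\ge s\quad(\text{large pieces}),\\ P_iK,&|P_i|<s\quad(\text{small pieces}).\end{cases}
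\]
For a finite family of finite sets, let $\xi((B_i)_i)=\sum_i|B_i|-|\bigcup_iB_i|$. A site that lies in $r\geq1$ of the sets contributes $r-1$, so shrinking the sets cannot increase $\xi$. The number $\xi((A_i)_{i\le m})$ equals the left side of \eqref{eq:excess}, and it is at least $T/2$. Hence
\[
\xi((A_i)_{i\le m})-b(m-1)\ge2\delta\,\xi((A_i)_{i\le m})\ge\delta T .
\]

Consider two \emph{sides}. On the first side let $B_i=A_i$ and $h_i=g_i$. On the second let $B_i=g_iA_i$ and $h_i=g_i^{-1}$. In both cases, the sets $h_iB_i$ are those of the other side. Choose a side and a nonempty set $J$ of indices that maximize
\[
\xi((B_i)_{i\in J})-b(|J|-1).
\]
The maximum is at least $\delta T$, so $|J|\ge2$. For $i\in J$, let $F_i=B_i\cap\bigcup_{j\in J\setminus\{i\}}B_j$. Removing $i$ from $J$ lowers $\xi$ by $|F_i|$. So by maximality, $\bF=(F_i)_{i\in J}$ is a system with $|F_i|\ge b$ for all $i$.

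If $i\ne j$ and $g_i=g_j$, then $A_i\cap A_j=\varnothing$, and so $B_i\cap B_j=\varnothing$. Thus intersecting patches have different $h_i$, and at least one of them comes from a moved piece. It follows that $F_i$ and $h_iF_i$ lie in $\Lambda$. By \eqref{eq:disp}, the tuple $(h_i)_{i\in J}$ is an occurrence of $\bF$, in $w$ on the first side and in $w'$ on the second. By the choice of side,
\[
\sum_{i\in J}|F_i|-|Y|\le\xi((h_iB_i)_{i\in J})\le\xi((B_i)_{i\in J})=\sum_{i\in J}|F_i|-|V| ,
\]
so $|Y|\ge|V|$. One of the families $(F_i)$ and $(h_iF_i)$ consists of subsets of the respective sets $P_iK$. By (F1), its union has at least $\sum_i|F_i|/D\ge\delta T/D$ sites. Therefore
\[
|Y|\ge\max(|V|,\delta T/D).
\]

It remains to show that $\bF$ belongs to a list of $\exp(O(T/D^2))$ systems that does not depend on $w$, $w'$ or $g$. We specify $\bF$ in three steps.

First choose the partition $P_1,\dots,P_m$. By Lemma \ref{lem:part} there are $\exp(O(T/D^2))$ choices.

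Second, decide which large pieces belong to $J$, and for each of them choose $B_i$, which is a translate of $\partial_SP_i$ inside $\Lambda$. Since there are no holes, (F3) gives $|\partial_SP_i|\ge Mk$ for every large piece. So there are at most $(N+1)^{T/(Mk)}=\exp(O(T/M))$ choices.

Third, choose the small pieces with index in $J$ as they appear on the chosen side, that is, the sets $P_i$ or $g_iP_i$. They are disjoint and connected, and their union $\Sigma$ has at most $u=\lceil2sT/k\rceil$ units. We find a root in each component $W$ of $\Sigma$.
\begin{itemize}
\item Suppose that $|W|<s^2$. Then $WK$ meets $B_i$ for some large piece with $i\in J$. Otherwise the patches of the pieces in $W$ would form a small system of the second kind, occurring in $w$ or $w'$. So $W$ contains one of the at most $dT$ units whose footprints meet the sets chosen in the second step. We make all of these units roots.
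\item At most $u/s^2$ components have $|W|\ge s^2$. Each contains one of the at most $N^2$ units whose footprints meet $\Lambda$. We can choose a root in each of them in at most $(N^2+1)^{u/s^2}=\exp(O(T/s))$ ways.
\end{itemize}
There are at most $k^2u$ roots. By Lemma \ref{lem:count}(b), the small pieces can now be chosen in at most $k^{5u}=\exp(O(T/D^2))$ ways.

These data determine the sets $B_i$ for $i\in J$, and hence determine $\bF$ up to the order of its patches. Apply Proposition \ref{prop:key}, with $y=\delta T/D$, to those systems in the list that have at most $T/b$ patches, each of size at least $b$. The resulting event again satisfies \eqref{eq:sum}, and we add it to $\cB_H$. Since neither $w$ nor $w'$ lies in $\cB_H$, we have a contradiction.

\medskip
\emph{Case \textup{(D)}.}
Take $S=X$, and suppose that $R\neq\varnothing$. Since $|XK|=|H||X|$, alternative (D) implies that $R\ne X$. Each component $W$ of $R$ gives an occurrence of a system \eqref{eq:local}, with $g_0=e$. The sets $V$ of these systems are disjoint. By \eqref{eq:balance}, at least one component therefore has $|Y|\ge|V|$. If this component has $u$ units, then \eqref{eq:int} and (D) give
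\[
|V|\ge|WK|-u|H|\ge u\ln^2k .
\]
There are at most $u+1$ patches, each of size at least $k$ by Lemma \ref{lem:atom}(a).

By Lemma \ref{lem:count}(b), there are at most $k^{5u}$ such systems up to translation. Apply Proposition \ref{prop:key} to all of them, with $y=\max(k,u\ln^2k)$, and let $\cB_H$ be the resulting event. It has the required probability, because
\[
\sum_{u\ge1}k^{5u}\beta^{\gamma(k+u\ln^2k)/64}\le\exp(-\sqrt k).
\]
For $w\notin\cB_H$ we conclude that $R=\varnothing$, so $g$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}

Start with $H=\{e\}$, and replace $H$ by the subgroup $H'$ of Proposition \ref{prop:step} until $H=G$ or $C$ contains no left coset of $H$. The order of $H$ at least doubles each time, so there are at most $1+\log_2N$ steps. Let $\cB$ be the union of the sets $\cB_H$ along this chain and of the event that two reads of $w$ are equal. The last event is an occurrence of $(K,K)$, so its probability tends to zero by Lemma \ref{lem:first}. Since $k\ge\ell$ at every step, we have $\P(\cB)\to0$.

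Let $w,w'\notin\cB$ be twins. Any displacement for them is constant on the left cosets of the final subgroup. Either this subgroup is $G$, or each of its left cosets contains an element outside $C$, where $g=e$. In both cases $g$ is constant. Thus $w'$ is a translate of $w$, and $w'=w$ if $C\ne G$.

We must still account for the twins that lie in $\cB$. Each interior site belongs to exactly $|K|$ reads. So the reads and the boundary determine how often each letter appears, and twins have equal probability. Consider a class of mutual twins that are not all translates of one another. We claim that at least half of its members lie in $\cB$.

If $C\ne G$, then at most one member lies outside $\cB$, and the claim follows. Suppose that $C=G$ and that some member $w$ lies outside $\cB$. All members outside $\cB$ are translates of $w$, so there are at most $N$ of them. A member that is not a translate of $w$ has pairwise distinct reads, because $w$ does. It therefore has $N$ distinct translates, all of which belong to the class and to $\cB$. This proves the claim.

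The probability that $w$ is not identifiable given its boundary is thus at most $2\P(\cB)$, which tends to zero. \qed

\section{Non-identifiability results}\label{sect:neg}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Put $\nu=|I|$ and $C'=IK^{-1}\subset C$, so that $|C'|\le\nu|K|$. Reads centered outside $C'$ depend only on the boundary.

Call a word in $\cA^K$ \emph{rare} if its probability is less than $\nu^{-1+\epsilon/2}$. At most $\nu^{1-\epsilon/2}$ words are not rare. For a random read, the negative logarithm of its probability is a sum of $O(\ln\nu)$ bounded independent terms, and by \eqref{cond:N} its mean is at most $(1-\epsilon)\ln\nu$. By Hoeffding's inequality, the read is rare with probability at most $\nu^{-2c}$, where $c=c(p,\epsilon)>0$. By Markov's inequality, a.a.s.\ at most $\nu^{1-c}$ of the reads centered in $C'$ are rare. The number of multisets of $|C'|$ words with this property is at most
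\[
(|C'|+1)^{\nu^{1-\epsilon/2}}\bigl(|\cA|^{|K|}+1\bigr)^{\nu^{1-c}}=\exp(o(\nu)).
\]

Now condition on the boundary. Patterns that give the same multiset on $C'$ are twins. The stabilizer of $C$ acts freely on $I$, so a pattern has at most $\nu$ translates. Each multiset therefore comes from at most $\nu$ patterns that are identifiable given the boundary, and each of these has conditional probability at most $\beta^\nu$. The probability of identifiability given the boundary is at most $o(1)+\nu\beta^\nu\exp(o(\nu))=o(1)$.
\end{proof}

\section{Examples}\label{sect:ex}

The two families in this section prove Theorem \ref{thm:sharp}. In both, $C=G$.

\subsection{Two cosets of a subgroup}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(i)}]
Let $h=\lfloor(1-\epsilon)2\ln n/H_2(p)\rfloor$, and take
\[
G=\Z_h\times\Z_n,\qquad K=\Z_h\times\{0,1\}.
\]
Then $K$ is spanning and has the required size. A pattern is a cyclic word of $n$ independent columns from $\cA^h$. Its reads are determined by the multiset of ordered pairs of consecutive columns.

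Take eight consecutive intervals of $t=\lfloor n/8\rfloor$ columns. For two of these intervals, count the pairs of equal columns with one column in each. The count has mean $\mu=t^2\beta^{2h}\to\infty$. By \eqref{eq:beta}, its variance is at most $\mu+2t^3\beta^{3h}=\mu+2\mu^{3/2}$, so it is positive a.a.s. Apply this to the first and fifth intervals, and to the third and seventh. We find that a.a.s.\ the cyclic word has the form
\[
x\,A\,y\,B\,x\,A'\,y\,B',
\]
where $x,y$ are columns and each of $A,B,A',B'$ has at least $t$ columns. The word $x\,A'\,y\,B\,x\,A\,y\,B'$, with $B'$ kept in place, has the same reads.

By Lemma \ref{lem:first}, a.a.s.\ the original pattern has no repeat of shape $\Z_h\times[0,t)$. A translation carrying one word to the other must then be trivial, because $B'$ has not moved. But the two words differ, because $A$ and $A'$ differ within their first $t$ columns. So the pattern is not identifiable.
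\end{proof}

\subsection{Cubes in tori of high dimension}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(ii)}]
Take $G=\Z_n^d$ and $K=[0,r)^d$, where $d$ is a constant to be chosen, $N=n^d$, and $r$ is the least integer with $r^d\ge(1+\epsilon)\ln N/H_1(p)$. A \emph{cell} is a translate of $[0,r-1)^d$. A cell is \emph{bad} if its pattern also appears on another cell, and \emph{good} otherwise. It is \emph{light} if its pattern has probability greater than $N^{-1-\epsilon/2}$. By Hoeffding's inequality, for large $n$ a cell is light with probability at most $N^{-c}$, where $c\in(0,\epsilon/2]$ depends on $p$ and $\epsilon$ but not on $d$. Put $i=\lceil2/c\rceil$ and $j=3i$, and fix $d$ with $2^{d-1}\ge j$.

We claim that $j$ given disjoint cells are all bad with probability $O(N^{-2})$. The probability that $i$ of them are light is $O(N^{-ci})$. Otherwise, $2i$ of them are bad and not light, and each has a partner cell with the same pattern. Cut the torus open into a box without splitting any of these $4i$ cells. At least $i$ of the partners are shifted from their cells in the same lexicographic direction. There are $O(N^i)$ choices for these $i$ cells and their partners. Given the labels outside the $i$ cells, the required equalities determine the labels inside them, one site at a time in lexicographic order or its reverse. If none of the resulting patterns is light, then these labels have probability at most $N^{-i(1+\epsilon/2)}$. This proves the claim. It follows that a.a.s.
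\begin{equation}\label{eq:sparse}
\text{no cube of side }10jr\text{ contains }j\text{ disjoint bad cells.}
\end{equation}

Assume \eqref{eq:sparse}, and let $w'$ have the same reads as $w$. The pattern of a good cell $Q$ appears exactly once in $w'$, say on $Q+\tau(Q)$. Every read of $w$ that contains $Q$ must then appear in $w'$ with the same shift. Hence $w'(v+\tau(Q))=w(v)$ on the cube $Q^+$ obtained by enlarging $Q$ by one layer on every side. In particular, good cells that differ by a unit step have the same value of $\tau$.

For a site $v$, consider the $2^{d-1}$ cells
\[
Q=v+[1,r-1]\times(\pm[1,r-1])\times\dots\times(\pm[1,r-1]).
\]
Each has $v\in Q^+$. Slide each of them $(j+1)r$ unit steps in the first coordinate direction. The resulting tubes are disjoint, so by \eqref{eq:sparse} one of them consists of good cells. Let $\tau_v$ be the value of $\tau$ on this tube, so that $w'(v+\tau_v)=w(v)$.

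If $v$ and $v'$ are neighbors, then their tubes can be joined by $j$ shortest paths of cells, each with constant first coordinate, where these coordinates are $r$ apart. Cells on different paths are disjoint. By \eqref{eq:sparse}, one of the paths consists of good cells, and so $\tau_v=\tau_{v'}$. Thus $\tau_v$ does not depend on $v$, and $w'$ is a translate of $w$.
\end{proof}

\section{Final remarks and future work}\label{sect:conc}

The example that forces the constant $2\lambda_c$ uses a finite subgroup half as large as $K$. This leaves room for $\lambda_c$ to be universal once finite subgroups are taken into account.

\begin{prob}
Does Theorem \ref{thm:pos} remain true if \eqref{cond:I} is replaced by the condition that
\[
|HK|-|H|\ge(1+\epsilon)\lambda_c\ln|CK|
\]
for every finite proper subgroup $H$?
\end{prob}

For torsion-free groups, this asks whether $\lambda_c$ suffices for all spanning shapes. It would also be interesting to know whether a random shape in a finite group has a sharp threshold at $1/H_1(p)$, and whether knowledge of the boundary can be replaced by a lower bound on the number of sites shared across every cut of $C$.

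Finally, our proof gives no efficient algorithm. When two reads share at most one site, comparing them says almost nothing about their relative position. We do not know whether a pattern can always be recovered in polynomial time from reads of logarithmic size.

\begin{thebibliography}{99}

\bibitem{AMRW} R.~Arratia, D.~Martin, G.~Reinert, and M.~S. Waterman. Poisson process approximation for sequence repeats, and sequencing by hybridization. \emph{J. Comput. Biol.}, 3:425--463, 1996.

\bibitem{BBN} P.~Balister, B.~Bollob\'as, and B.~Narayanan. Reconstructing random jigsaws. arXiv:1707.04730.

\bibitem{DPZ} Y.~Demidovich, Y.~Panichkin, and M.~Zhukovskii. Reconstruction of graph colourings. arXiv:2308.01671.

\bibitem{DL} J.~Ding and H.~Liu. Shotgun assembly threshold for lattice labeling model. arXiv:2205.01327.

\bibitem{DFS} M.~Dyer, A.~Frieze, and S.~Suen. The probability of unique solutions of sequencing by hybridization. \emph{J. Comput. Biol.}, 1:105--110, 1994.

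\bibitem{FPU} A.~M. Frieze, F.~P. Preparata, and E.~Upfal. Optimal reconstruction of a sequence from its probes. \emph{J. Comput. Biol.}, 6:361--368, 1999.

\bibitem{GGJ} J.~Gaudio, C.~K. Guan, and A.~Jin. Shotgun assembly of the non-uniform labeled lattice model. arXiv:2611.05532.

\bibitem{Ham} Y.~O. Hamidoune. Some additive applications of the isoperimetric approach. arXiv:0706.0635.

\bibitem{Kar} D.~R. Karger. Minimum cuts in near-linear time. \emph{J. ACM}, 47:46--76, 2000.

\bibitem{KSt} D.~R. Karger and C.~Stein. A new approach to the minimum cut problem. \emph{J. ACM}, 43:601--640, 1996.

\bibitem{KSz} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs. \emph{Combin. Probab. Comput.}, 3:247--256, 1994.

\bibitem{Mar} A.~Martinsson. A linear threshold for uniqueness of solutions to random jigsaw puzzles. \emph{Combin. Probab. Comput.}, 28:287--302, 2019.

\bibitem{MR} E.~Mossel and N.~Ross. Shotgun assembly of labeled graphs. arXiv:1504.07682.

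\bibitem{MBT} A.~S. Motahari, G.~Bresler, and D.~N.~C. Tse. Information theory of DNA shotgun sequencing. \emph{IEEE Trans. Inform. Theory}, 59:6273--6289, 2013.

\bibitem{NY} B.~Narayanan and C.~Yap. Reconstructing random pictures. \emph{Random Structures Algorithms}, 66(1), 2025.

\bibitem{NW} C.~St.~J.~A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.}, 36:445--450, 1961.

\bibitem{PRS} M.~Przykucki, A.~Roberts, and A.~Scott. Shotgun reconstruction in the hypercube. arXiv:1907.07250.

\bibitem{RBM} J.~Raymond, R.~Bland, and K.~McGoff. Shotgun identification on groups. arXiv:2009.02255.

\bibitem{Tut} W.~T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.}, 36:221--230, 1961.

\end{thebibliography}

\end{document}
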